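\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Parallelotopes minimize the Monge-Amp\`ere eigenvalue among zonoids]{Parallelotopes minimize the Monge-Amp\`ere eigenvalue among zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $n\geq 2$, parallelotopes are the only minimizers of the Monge-Amp\`ere eigenvalue $\lambda$ among zonoids of given volume. This settles the zonoid case of Le's cube conjecture. The proof rests on a new inequality: $\lambda^{-1/2}$ is subadditive when two convex domains are added chord by chord, and we determine when equality holds. The same inequality gives Le's simplex conjecture for polytopes with at most $n+3$ vertices, proves Gu's conjecture that triangles are the only planar minimizers, and shows that ellipsoids are the only smooth, uniformly convex stationary domains.
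\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This note is about the dependence on the domain of the constant $\lambda$ in the Monge-Amp\`ere eigenvalue problem
\begin{equation}
\label{EVP}
\left\{
\begin{alignedat}{2}
\det D^2 u~&=\lambda|u|^n~&&\text{in}~\Omega,\\
u&=0~&&\text{on}~\p\Omega.
\end{alignedat}
\right.
\end{equation}
Here $\Omega\subset\R^n$ $(n\geq 2)$ is a {\it convex domain}, by which we mean a nonempty bounded open convex set. For smooth and uniformly convex $\Omega$, problem (\ref{EVP}) was solved by Lions \cite{Ls}, and Tso \cite{Tso} found its variational formulation. General convex domains were treated by Le. We will use the following facts from \cite[Theorem 1.1, Propositions 2.8 and 5.8]{L1}, in which $\det D^2w\,dX$ stands for the Monge-Amp\`ere measure of $w$.

\begin{thm}[Le]
\label{ev_thm}
For a convex domain $\Omega\subset\R^n$, let
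\begin{equation}
\label{lam_def}
\lambda[\Omega]=\inf\left\{\frac{\int_\Omega|w|\det D^2w\,dX}{\int_\Omega|w|^{n+1}\,dX}:\ w\in C(\overline\Omega)\setminus\{0\}\text{ convex},\ w=0\text{ on }\p\Omega\right\}.
\end{equation}
Then $0<\lambda[\Omega]<\infty$, and (\ref{EVP}) with $\lambda=\lambda[\Omega]$ has a strictly convex solution $u\in C(\overline\Omega)\cap C^\infty(\Omega)$, called an eigenfunction, which is unique up to a positive factor. The quantity
$$\Lambda(\Omega):=|\Omega|^2\lambda[\Omega]$$
is invariant under invertible affine maps and continuous in the Hausdorff distance.
\end{thm}

Brandolini-Nitsch-Trombetti \cite{BNT} proved that ellipsoids maximize $\Lambda$; see \cite[Theorem 1.4]{L1} for nonsmooth domains. Concerning the minimum, Le \cite[Conjecture 1.5]{L1} conjectured that
\begin{equation}
\label{conj1}
\Lambda(\Omega)\geq\Lambda(\Delta_n)\quad\text{for all convex domains }\Omega\subset\R^n,
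\end{equation}
\begin{equation}
\label{conj2}
\Lambda(\Omega)\geq\Lambda(Q_n)\quad\text{for all centrally symmetric convex domains }\Omega\subset\R^n,
\end{equation}
where $\Delta_n$ is a simplex and $Q_n$ is a cube. No formula is known for either right hand side. The closest earlier results are the following.

\begin{enumerate}
\item Gu \cite{Gu} recently proved (\ref{conj1}) and (\ref{conj2}) for $n=2$, and conjectured that triangles are the only minimizers. He moves the chords of a polygon and uses the fact that, in the plane, the Monge-Amp\`ere energy is quadratic in the partial Legendre transform. We know of no earlier case of (\ref{conj1}) or (\ref{conj2}) with $n\geq3$.
\item The two conjectures resemble Mahler's conjectures on the volume product. These were proved for zonoids by Reisner \cite{R}, and for polytopes with at most $n+3$ vertices by Meyer-Reisner \cite{MR1}. The latter proof uses the convexity of the reciprocal polar volume along shadow systems \cite{CG, MR1}, and so do the three-dimensional results of Fradelizi-Meyer-Zvavitch \cite{FMZ} and Chen-Li-Xi-Xu \cite{CLXX}. Proofs in all dimensions have been announced in \cite{OA}. We will not use any inequality for the volume product.
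\end{enumerate}

A {\it zonoid} is a Hausdorff limit of finite Minkowski sums of segments. Every zonoid has a center of symmetry. Linear images of cubes, the unit balls of $\ell_q^n$ for $q\geq2$, projection bodies and all centrally symmetric planar convex bodies are zonoids. We use the words zonoid, polytope and simplex also for the interiors of these sets. Our first result settles both conjectures for zonoids.

\begin{thm}
\label{zon_thm}
If the convex domain $\Omega\subset\R^n$ is a zonoid, then
$$\Lambda(\Omega)\geq\Lambda(Q_n)>\Lambda(\Delta_n).$$
Moreover, $\Lambda(\Omega)=\Lambda(Q_n)$ if and only if $\Omega$ is a parallelotope.
\end{thm}

The second result concerns domains without symmetry. In case (iii) the inequality is Gu's theorem, and the equality statement is his conjecture.

\begin{thm}
\label{sim_thm}
We have $\Lambda(\Omega)\geq\Lambda(\Delta_n)$, with equality only for simplices, in each of the following cases:
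\begin{enumerate}
\item[(i)] $\Omega\subset\R^n$ is a polytope with at most $n+3$ vertices;
\item[(ii)] $\Omega\subset\R^3$ is a polytope with at most seven vertices;
\item[(iii)] $\Omega\subset\R^2$ is any convex domain.
\end{enumerate}
The inequality also holds if $\overline\Omega\subset\R^3$ is the convex hull of two sets lying in parallel planes.
\end{thm}

The third result characterizes ellipsoids. As we will see, condition (\ref{over}) below expresses that $\Omega$ is stationary for $\Lambda$. The corresponding overdetermined problem for the equation $\det D^2u=1$ was solved by Brandolini-Gavitone-Nitsch-Trombetti \cite{BGNT}. For the volume product, part (i) is due to Meyer-Reisner \cite{MR2}.

\begin{thm}
\label{ell_thm}
A convex domain $\Omega\subset\R^n$ is an ellipsoid if one of the following holds:
\begin{enumerate}
\item[(i)] $\Omega$ is a local maximizer of $\Lambda$ in the Hausdorff distance;
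\item[(ii)] $\Omega$ is smooth and uniformly convex, and its eigenfunction $u$ and the Gauss curvature $\mathcal K$ of $\p\Omega$ satisfy
\begin{equation}
\label{over}
\mathcal K\,|Du|^{n+1}=\text{constant}\quad\text{on }\p\Omega.
\end{equation}
\end{enumerate}
\end{thm}

All three theorems come from one inequality. Put
$$\tau(\Omega):=\lambda[\Omega]^{-1/2},$$
so that $\tau$ transforms like the volume under affine maps. Fix a direction, call it vertical, and write $X=(x,y)\in\R^{n-1}\times\R$. A convex domain with projection $\omega\subset\R^{n-1}$ has the form
$$\Omega(a,b):=\{(x,y):x\in\omega,\ -b(x)<y<a(x)\},$$
where $a$ and $b$ are bounded concave functions on $\omega$ with $a+b>0$. The {\it fiber sum} of two domains with the same projection is
$$\Omega(a_1,b_1)\oplus\Omega(a_2,b_2):=\Omega(a_1+a_2,b_1+b_2).$$
Volume is additive under $\oplus$. We call the two domains {\it vertically similar} if
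$$a_2=\kappa a_1+\ell\quad\text{and}\quad b_2=\kappa b_1-\ell$$
for a constant $\kappa>0$ and an affine function $\ell$. This means that the map $(x,y)\mapsto(x,\kappa y+\ell(x))$ takes the first domain onto the second.

\begin{thm}
\label{fib_thm}
If $\Omega_1,\Omega_2\subset\R^n$ are convex domains with the same vertical projection, then
\begin{equation}
\label{fib}
\tau(\Omega_1\oplus\Omega_2)\leq\tau(\Omega_1)+\tau(\Omega_2).
\end{equation}
Equality holds if and only if $\Omega_1$ and $\Omega_2$ are vertically similar.
\end{thm}

\begin{rem}
Along a shadow system in the vertical direction, $a$ and $b$ are convex functions of the parameter. Since $\tau$ increases with the domain, (\ref{fib}) shows that $\lambda^{-1/2}$ is convex along every nondegenerate shadow system. In particular, Steiner symmetrization does not decrease $\lambda$. For Minkowski addition, the known inequality goes the other way: $\lambda^{-1/(2n)}$ is superadditive \cite{Sal, L1}.
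\end{rem}

\begin{rem}
We do not prove (\ref{conj1}) or (\ref{conj2}) for all domains when $n\geq3$. The three-dimensional argument of \cite{CLXX} deforms both a polytope and its polar. We have no substitute for the second deformation, because $\Lambda$ is not invariant under polarity.
\end{rem}

Let us describe where the proof of Theorem \ref{fib_thm} comes from. In \cite[Theorem 1.3]{L2}, Le proves uniqueness for the system $\det D^2u=\mu|v|^n$, $\det D^2v=\mu|u|^n$ in three steps. The variational formula (\ref{lam_def}) gives one bound for $\mu$. For the other bound, he adds the two unknowns, observes from Minkowski's determinant inequality that the sum is a subsolution, and tests it against an eigenfunction by a nonlinear integration by parts. Uniqueness is then read off from the cases of equality. We follow the same three steps, but we add graphs in the direction $y$. Solving $|u(x,y)|=s$ for $y=g(x,s)$ turns (\ref{EVP}) into
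\begin{equation}
\label{geq}
\tau^2\det(-D^2g)=s^n|g_s|^{n+2},
\end{equation}
and a sum of solutions $(g,\tau)$ of (\ref{geq}) is a subsolution. The difficulty is that the functions $g$ coming from different eigenfunctions are defined on different sets. We therefore keep the set determined by the eigenfunction of $\Omega_1\oplus\Omega_2$. On it we solve (\ref{geq}) four times, once for each of the upper and lower boundaries of $\Omega_1$ and $\Omega_2$. Treating the two halves separately is suggested by \cite{MR1}, and adding gradient maps is in the spirit of McCann's displacement convexity \cite{Mc}.

Section \ref{dualsec} rewrites (\ref{lam_def}) in dual variables, and Section \ref{graphsec} studies equation (\ref{geq}). Theorem \ref{fib_thm} is proved in Section \ref{fibsec}. Sections \ref{zonsec}, \ref{simsec} and \ref{ellsec} contain the proofs of Theorems \ref{zon_thm}, \ref{sim_thm} and \ref{ell_thm}.

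\section{The eigenvalue in dual variables}
\label{dualsec}

We write $h_L(\xi)=\sup_{X\in L}\xi\cdot X$ for the support function of a bounded set $L$, and $\nn$ for outer unit normals. Let $w\in C(\overline\Omega)$ be convex with $w=0$ on $\p\Omega$, and let $w^*(\xi)=\max_{\overline\Omega}(\xi\cdot X-w)$. Then $w^*\geq h_\Omega$ and
\begin{equation}
\label{energy}
\int_\Omega|w|\det D^2w\,dX=(n+1)\int_{\R^n}(w^*-h_\Omega)\,d\xi.
\end{equation}
This identity is \cite[Lemma 2.2]{Z}, and we recall its proof. Let $\psi=w^*-h_\Omega$. The map $Dw^*$ pushes Lebesgue measure forward to a measure on $\overline\Omega$ whose restriction to $\Omega$ is the Monge-Amp\`ere measure of $w$. Also, $|w|(Dw^*)=w^*-\xi\cdot Dw^*=\psi-\xi\cdot D\psi$ almost everywhere. Along each ray from the origin, $\psi$ is convex and decreases to $0$. Hence $-\int\xi\cdot D\psi=n\int\psi$ by Fubini's theorem, and (\ref{energy}) follows.

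For a nonempty bounded set $S\subset\R^n\times(0,\infty)$, let
$$H_S(\xi):=\sup_{(X,s)\in S}(\xi\cdot X+s).$$

\begin{lem}
\label{setlem}
For every nonempty bounded open set $S\subset\Omega\times(0,\infty)$,
\begin{equation}
\label{setineq}
\int_Ss^n\,dXds\leq\tau(\Omega)^2\int_{\R^n}(H_S-h_\Omega)_+\,d\xi.
\end{equation}
Equality holds for $S_u:=\{(X,s):X\in\Omega,\ 0<s<|u(X)|\}$, where $u$ is an eigenfunction of $\Omega$.
\end{lem}

\begin{proof}
Let $C\subset S$ be compact and nonempty. Let $w$ be the supremum of all affine functions $\ell$ such that $\ell\leq0$ on $\Omega$ and $\ell(X)\leq-s$ for all $(X,s)\in C$. For $M$ large, $-M\dist(\cdot,\p\Omega)$ is a supremum of such functions on $\overline\Omega$. Thus $-M\dist(\cdot,\p\Omega)\leq w\leq0$, and $w$ is admissible in (\ref{lam_def}). Since $|w(X)|\geq s$ on $C$, we have $\int_\Omega|w|^{n+1}\geq(n+1)\int_Cs^n$. For each $\xi$, the function $\xi\cdot X-\max\{H_S(\xi),h_\Omega(\xi)\}$ is one of the functions $\ell$, so $w^*\leq\max\{H_S,h_\Omega\}$. Now (\ref{lam_def}) and (\ref{energy}) bound $\int_Cs^n$ by the right hand side of (\ref{setineq}). Taking the supremum over $C$ proves (\ref{setineq}).

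For $S=S_u$ we have $H_S=u^*$ and $(n+1)\int_Ss^n=\int_\Omega|u|^{n+1}$. Equality then follows from (\ref{EVP}) and (\ref{energy}).
\end{proof}

If $\Omega\subset\Omega'$, then applying (\ref{setineq}) in $\Omega'$ to $S_u$ shows that $\tau(\Omega)\leq\tau(\Omega')$. Next we estimate the growth of $\tau$ under Minkowski addition, with a test function of the kind used by Salani \cite{Sal}.

\begin{lem}
\label{varlem}
Let $u$ be an eigenfunction of $\Omega$. For a nonempty compact convex set $L\subset\R^n$, let
$$\gamma(L):=\frac{n+1}{2}\,\frac{\int_\Omega|u|^nh_L(Du)\,dX}{\int_\Omega|u|^{n+1}\,dX}.$$
Then $\gamma(\overline\Omega)=n$, and
\begin{equation}
\label{var}
\tau(\Omega+tL)\geq\tau(\Omega)\sqrt{1+2t\gamma(L)}\quad\text{for all }t\geq0.
\end{equation}
\end{lem}

\begin{proof}
Note that $Du\in L^1(\Omega)$, as $u$ is bounded and convex. Let $K_s=\{|u|>s\}$ for $0<s<\max|u|$, and let $S=\{(X,s):X\in K_s+tL\}$. Then $H_S-h_{\Omega+tL}=u^*-h_\Omega$. Since mixed volumes are nonnegative,
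$$|K_s+tL|\geq|K_s|+t\int_{\p K_s}h_L(\nn).$$
We multiply by $s^n$, integrate, and use the coarea formula to obtain $\int_Ss^n\geq(1+2t\gamma(L))\int_{S_u}s^n$. Thus (\ref{var}) follows from Lemma \ref{setlem}.

We have $u^*=h_\Omega$ outside $Du(\Omega)$. The change of variables $\xi=Du(X)$ in the equality case of Lemma \ref{setlem} therefore gives
$$\frac1{n+1}\int_\Omega|u|^{n+1}=\int_\Omega|u|^n\big(X\cdot Du+|u|-h_\Omega(Du)\big).$$
Integration by parts gives $\int_\Omega|u|^nX\cdot Du=\frac n{n+1}\int_\Omega|u|^{n+1}$. Hence $\gamma(\overline\Omega)=n$.
\end{proof}

\section{Existence and integral estimates for the graph equation}
\label{graphsec}

In this section, $\omega\subset\R^{n-1}$ is a convex domain and $m$ is a bounded positive concave function on $\omega$. We use the sets and measures
$$\Sigma:=\{z=(x,s):x\in\omega,\ 0<s<m(x)\},\qquad d\mu:=s^n\,dz,$$
$$\HH:=\{p=(\zeta,\sigma):\zeta\in\R^{n-1},\ \sigma>0\},\qquad d\nu:=\sigma^{-n-2}\,dp.$$
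Given a bounded concave function $a$ on $\omega$, let $\G(a)$ be the set of continuous functions $g$ on $\Sigma$ with $g(x,s)\leq a(x)$. For $g\in\G(a)$, define the convex Lipschitz functions
$$g^\sharp(p):=\sup_{z\in\Sigma}\,(g(z)+p\cdot z),\qquad a^\sharp(\zeta):=\sup_{x\in\omega}\,(a(x)+\zeta\cdot x).$$
We also regard $a^\sharp$ as a function of $p=(\zeta,\sigma)$. For $\tau>0$, let
$$\E(g;a):=\int_\HH(g^\sharp-a^\sharp)_+\,d\nu,\qquad J(g;a,\tau):=\int_\Sigma g\,d\mu-\tau^2\E(g;a)\in[-\infty,\infty).$$
Second derivatives of concave functions are taken almost everywhere, in the sense of Aleksandrov.

In these variables, the variational formula splits into an upper and a lower half.

\begin{lem}
\label{halflem}
Let $\Omega=\Omega(a,b)$ be a convex domain with projection $\omega$. If $g\in\G(a)$ and $f\in\G(b)$, then
\begin{equation}
\label{half}
\int_\Sigma(g+f)_+\,d\mu\leq\tau(\Omega)^2\big(\E(g;a)+\E(f;b)\big).
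\end{equation}
\end{lem}

\begin{proof}
The set $S=\{(x,y,s):(x,s)\in\Sigma,\ -f(x,s)<y<g(x,s)\}$ is a bounded open subset of $\Omega\times(0,\infty)$, which we may assume is nonempty. The integral $\int_Ss^n$ is the left hand side of (\ref{half}). In the half-space $\{\xi_n>0\}$, substitute $\xi=(\zeta/\sigma,1/\sigma)$. Then
\begin{equation}
\label{subst}
d\xi=\sigma^{-n-1}dp,\qquad\sigma h_\Omega(\xi)=a^\sharp(\zeta),\qquad\sigma H_S(\xi)\leq g^\sharp(p).
\end{equation}
So the integral of $(H_S-h_\Omega)_+$ over this half-space is at most $\E(g;a)$. In $\{\xi_n<0\}$, the substitution $\xi=(\zeta/\sigma,-1/\sigma)$ gives the bound $\E(f;b)$. Now apply Lemma \ref{setlem}.
\end{proof}

\begin{lem}
\label{eiglem}
Let $u$ be an eigenfunction of $\Omega=\Omega(a,b)$, and let $\tau=\tau(\Omega)$. Take $m(x)=\max_y|u(x,y)|$, and define $g$ and $f$ on $\Sigma$ by
$$\{y:|u(x,y)|>s\}=(-f(x,s),g(x,s)).$$
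Then $g\in\G(a)$ and $f\in\G(b)$ are bounded, smooth, concave solutions of (\ref{geq}), and
\begin{equation}
\label{Jzero}
J(g;a,\tau)+J(f;b,\tau)=0.
\end{equation}
For each $x\in\omega$, we have $g\to a$ and $f\to b$ as $s\to0$, while $g+f\to0$ as $s\to m(x)$.
\end{lem}

\begin{proof}
The functions $m$, $g$ and $f$ are concave because $S_u$ is convex. The stated limits hold because $u$ is negative and strictly convex in $\Omega$. At the point $(x,g(x,s))$ we have $u_y>0$, so $g$ is smooth. Differentiating $u(x,g(x,s))=-s$ gives $1+|Dg|^2=g_s^2(1+|Du|^2)$. Computing the Gauss curvature of $\p S_u$ from its two representations as a graph, we get
$$\frac{\det(-D^2g)}{(1+|Dg|^2)^{(n+2)/2}}=\frac{\det D^2u}{(1+|Du|^2)^{(n+2)/2}}.$$
Together with $\det D^2u=\tau^{-2}s^n$, this is (\ref{geq}). The same argument applies to $f$.

Finally, $g+f>0$ in $\Sigma$, and the set $S$ in the proof of Lemma \ref{halflem} is $S_u$. Hence equality holds in (\ref{subst}) and in (\ref{setineq}), and therefore in (\ref{half}). This is (\ref{Jzero}).
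\end{proof}

We now solve (\ref{geq}) on a given set $\Sigma$, with boundary values prescribed only on $\{s=0\}$.

\begin{prop}
\label{exprop}
Let $a$ be bounded and concave on $\omega$, and let $\tau>0$. Assume that $J(\cdot\,;a,\tau)$ is not identically $-\infty$ on $\G(a)$. Then there is a concave $g\in\G(a)\cap L^1(\mu)$ such that, writing $T=(\zeta,\sigma):=-Dg$, we have:
\begin{enumerate}
\item[(i)] $g(x,s)\to a(x)$ as $s\to0$, for every $x\in\omega$;
\item[(ii)] $\sigma>0$ and $\tau^2\det(-D^2g)=s^n\sigma^{n+2}$ almost everywhere in $\Sigma$;
\item[(iii)] the function $c(z):=a^\sharp(\zeta(z))-T(z)\cdot z$ belongs to $L^1(\mu)$, and $J(g;a,\tau)=\int_\Sigma c\,d\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
We abbreviate $J(g)=J(g;a,\tau)$, $\E(g)=\E(g;a)$ and $M=\sup m$.

\medskip\noindent
{\it Step 1: $J$ has a concave maximizer satisfying (i).}

For $g\in\G(a)$, let
$$\hat g(z):=\inf_{p\in\HH}\big(\max\{g^\sharp(p),a^\sharp(\zeta)\}-p\cdot z\big).$$
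Then $\hat g$ is concave, $\hat g\geq g$, and $\hat g^\sharp\leq\max\{g^\sharp,a^\sharp\}$ in $\HH$. We have $g^\sharp\leq a^\sharp+M\sigma$, so letting $\sigma\to0$ gives $\hat g\leq\inf_\zeta(a^\sharp(\zeta)-\zeta\cdot x)=a(x)$. Thus $\hat g\in\G(a)$ and $J(\hat g)\geq J(g)$. The formula for $\hat g$ also makes sense at $s=0$, where it gives $\hat g(x,0)\geq a(x)$. By concavity in $s$, $\hat g$ satisfies (i).

Since $J\leq\int a\,d\mu$, there is a maximizing sequence of concave functions $g_k$, and $\int(\sup a-g_k)\,d\mu$ is bounded along it. The functions $\sup a-g_k$ are nonnegative and convex, so they are locally uniformly bounded. Hence a subsequence of $g_k$ converges locally uniformly to some $g\in\G(a)$. Clearly $g^\sharp\leq\liminf g_k^\sharp$. Fatou's lemma, applied to $a-g_k$ and to $(g_k^\sharp-a^\sharp)_+$, shows that $g$ is a maximizer. We replace $g$ by $\hat g$. As $J(g)$ is finite, $g\in L^1(\mu)$ and $\E(g)<\infty$.

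\medskip\noindent
{\it Step 2: $g<a$ in $\Sigma$.}

Suppose that $g(x_0,s_0)=a(x_0)$. Choose $\zeta_0$ with $a^\sharp(\zeta_0)=a(x_0)+\zeta_0\cdot x_0$. Then
$$g^\sharp(p)-a^\sharp(\zeta)\geq\sigma s_0-|\zeta-\zeta_0|\diam\omega.$$
The integral in $\zeta$ of the positive part of the right hand side is a positive multiple of $\sigma^n$. Since $\int_0^1\sigma^{-2}d\sigma=\infty$, this contradicts $\E(g)<\infty$.

\medskip\noindent
{\it Step 3: The Euler-Lagrange equation.}

Let $A=\{p\in\HH:g^\sharp>a^\sharp\}$. At a point $p$ where $g^\sharp$ is differentiable, every maximizing sequence for $g^\sharp(p)$ converges to $Y(p):=Dg^\sharp(p)\in\overline\Sigma$. We claim that
\begin{equation}
\label{push}
Y_\#(\tau^2\nu|_A)=\mu.
\end{equation}

Let $0\leq\varphi\in C_c(\Sigma)$ and $g_\e=g+\e\varphi$. By {\it Step 2}, there is $\delta>0$ such that $g_\e\leq a-\delta$ on $\supp\varphi$ for all small $\e>0$. In particular, $g_\e\in\G(a)$. We have $0\leq g_\e^\sharp-g^\sharp\leq\e\max\varphi$. By the above property of maximizing sequences, $\e^{-1}(g_\e^\sharp-g^\sharp)\to\varphi(Y)$ almost everywhere.

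Suppose that $(g_\e^\sharp-a^\sharp)_+\neq(g^\sharp-a^\sharp)_+$ at some $p\in\HH$. Then $g_\e^\sharp(p)>\max\{g^\sharp(p),a^\sharp(\zeta)\}$, so the supremum defining $g^\sharp_\e(p)$ is attained at some $z\in\supp\varphi$. From
$$a^\sharp(\zeta)<g_\e(z)+p\cdot z\leq a^\sharp(\zeta)-\delta+M\sigma$$
we get $\sigma>\delta/M$. Comparing $z$ with $z+rp/|p|$, where $r=\frac12\dist(\supp\varphi,\p\Sigma)$, we get a bound for $|p|$ that is independent of $\e$. Thus all such $p$ lie in a fixed compact subset of $\HH$, and dominated convergence applies to $\e^{-1}(\E(g_\e)-\E(g))$. Almost everywhere on $\{g^\sharp=a^\sharp\}$ we have $Y=(Da^\sharp,0)\notin\Sigma$, so this set contributes nothing to the limit. From $J(g_\e)\leq J(g)$ we conclude that
\begin{equation}
\label{EL1}
\int_\Sigma\varphi\,d\mu\leq\tau^2\int_A\varphi(Y)\,d\nu.
\end{equation}

On the other hand, the inequality $J(g-\e)\leq J(g)$ reads
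$$\tau^2\int_A\min\{\e^{-1}(g^\sharp-a^\sharp),1\}\,d\nu\leq\mu(\Sigma).$$
Letting $\e\to0$ gives $\tau^2\nu(A)\leq\mu(\Sigma)$. By (\ref{EL1}), the left hand side of (\ref{push}) dominates $\mu$, and we have just seen that its total mass is at most that of $\mu$. This proves (\ref{push}).

\medskip\noindent
{\it Step 4: Proof of (ii) and (iii).}

By (\ref{push}), for almost every $p\in A$ the point $Y(p)$ lies in $\Sigma$ and $g$ is differentiable there. Since $Y(p)$ maximizes $g(z)+p\cdot z$, we have $T(Y(p))=p$. Therefore
$$T_\#\mu=\tau^2\nu|_A.$$
Both measures are finite and absolutely continuous, and $T$ is the gradient of a convex function. By McCann's theorem (\cite[Section 4]{Mc}, \cite[Theorem 4.8]{V}), the density of $\mu$ at $z$ equals $\det DT(z)$ times the density of $\tau^2\nu|_A$ at $T(z)$, for almost every $z\in\Sigma$. This is (ii). Finally, $g^\sharp(T)=g+T\cdot z$, so
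$$\tau^2\E(g)=\int_\Sigma(g^\sharp-a^\sharp)(T)\,d\mu=\int_\Sigma(g-c)\,d\mu.$$
This is (iii).
\end{proof}

The next estimate tests a subsolution against an arbitrary function. It plays the role that the nonlinear integration by parts has in \cite{L2}.

\begin{lem}
\label{sublem}
Let $G$ be concave on $\Sigma$, and let $T=(\zeta,\sigma):=-DG$. Assume that $\sigma>0$ and $\tau^2\det(-D^2G)\geq s^n\sigma^{n+2}$ almost everywhere. Then, for all $g\in\G(a)$,
$$\int_\Sigma(g^\sharp-a^\sharp)_+(T)\,d\mu\leq\tau^2\E(g;a).$$
\end{lem}

\begin{proof}
Let $\Sigma'$ be the set of full measure on which $G$ is twice differentiable and the two assumed inequalities hold. If $T$ took the same value at two points of $\Sigma'$, then $G$ would be affine on the segment joining them, which contradicts $\det(-D^2G)>0$. So $T$ is injective on $\Sigma'$. Moreover, $\Sigma'$ is a countable union of sets on which $T$ is Lipschitz. By the area formula, for every Borel function $\psi\geq0$ on $\HH$,
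$$\int_\Sigma\psi(T)\,d\mu\leq\tau^2\int_{\Sigma'}\psi(T)\,\sigma^{-n-2}\det(-D^2G)\,dz\leq\tau^2\int_\HH\psi\,d\nu.$$
Take $\psi=(g^\sharp-a^\sharp)_+$.
\end{proof}

\section{Proof of Theorem \ref{fib_thm}}
\label{fibsec}

\begin{proof}[Proof of Theorem \ref{fib_thm}]
Write $\Omega_i=\Omega(a_i,b_i)$ and $\Omega=\Omega_1\oplus\Omega_2=\Omega(a,b)$, and put $\tau_i=\tau(\Omega_i)$ and $\tau=\tau(\Omega)$. If $\Omega_1$ and $\Omega_2$ are vertically similar, then all three domains have the same value of $\Lambda$, and equality holds in (\ref{fib}) because volume is additive. It remains to assume that
\begin{equation}
\label{hyp}
\tau\geq\tau_1+\tau_2
\end{equation}
and to prove that $\Omega_1$ and $\Omega_2$ are vertically similar.

Let $m$, $\Sigma$, $g$ and $f$ be given by Lemma \ref{eiglem} for an eigenfunction of $\Omega$. If $C\geq\sup(a-a_i)$, then $g-C\in\G(a_i)$ and $\E(g-C;a_i)\leq\E(g;a)<\infty$. So Proposition \ref{exprop} applies on this set $\Sigma$ with the data $(a_i,\tau_i)$. Call the resulting objects $g_i$, $T_i=(\zeta_i,\sigma_i)$ and $c_i$. In the same way, the data $(b_i,\tau_i)$ give functions $f_i$.

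\medskip\noindent
{\it Step 1: The variational formula for $\Omega_1$ and $\Omega_2$.}

Lemma \ref{halflem}, applied to $\Omega_i$, gives
\begin{equation}
\label{step1}
J(g_i;a_i,\tau_i)+J(f_i;b_i,\tau_i)\leq-\int_\Sigma(g_i+f_i)_-\,d\mu\qquad(i=1,2),
\end{equation}
where $r_-=\max\{-r,0\}$.

\medskip\noindent
{\it Step 2: Testing the sum against the eigenfunction of $\Omega$.}

Let $G=g_1+g_2$ and $T=(\zeta,\sigma)=T_1+T_2$. Minkowski's inequality says that
$$[\det(B_1+B_2)]^{1/n}\geq(\det B_1)^{1/n}+(\det B_2)^{1/n}$$
for positive definite symmetric matrices, with equality only if they are proportional. We combine it with Proposition \ref{exprop}(ii), the strict convexity of $r\mapsto r^{1+2/n}$, and (\ref{hyp}). Almost everywhere in $\Sigma$, we obtain
\begin{equation}
\label{chain}
\begin{aligned}
{}[\det(-D^2G)]^{1/n}&\geq\sum_{i=1}^2[\det(-D^2g_i)]^{1/n}=s\sum_{i=1}^2\tau_i\Big(\frac{\sigma_i}{\tau_i}\Big)^{1+2/n}\\
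&\geq s\,(\tau_1+\tau_2)^{-2/n}\sigma^{1+2/n}\geq s\,\tau^{-2/n}\sigma^{1+2/n}.
\end{aligned}
\end{equation}
Thus $G$ satisfies the assumptions of Lemma \ref{sublem}. Let
$$d_g(z):=g^\sharp(T(z))-g(z)-T(z)\cdot z\geq0.$$
Since $a=a_1+a_2$, we have $a^\sharp(\zeta)\leq a_1^\sharp(\zeta_1)+a_2^\sharp(\zeta_2)$. Consequently,
$$(g^\sharp-a^\sharp)_+(T)\geq d_g+g+T\cdot z-a_1^\sharp(\zeta_1)-a_2^\sharp(\zeta_2)=d_g+g-c_1-c_2.$$
We integrate with respect to $\mu$, and use Lemma \ref{sublem} and Proposition \ref{exprop}(iii), to find
\begin{equation}
\label{step2}
J(g;a,\tau)+\int_\Sigma d_g\,d\mu\leq J(g_1;a_1,\tau_1)+J(g_2;a_2,\tau_2).
\end{equation}
The same inequality holds for $f$, $f_i$, $b$, $b_i$, with a corresponding function $d_f\geq0$.

\medskip\noindent
{\it Step 3: The cases of equality.}

Add (\ref{step2}) to its analogue for $f$, and use (\ref{Jzero}) and (\ref{step1}). The result is
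$$\int_\Sigma\big(d_g+d_f+(g_1+f_1)_-+(g_2+f_2)_-\big)\,d\mu\leq0.$$
Hence $d_g=d_f=0$ almost everywhere, and
\begin{equation}
\label{pos}
g_1+f_1\geq0,\qquad g_2+f_2\geq0\qquad\text{in }\Sigma.
\end{equation}

If $d_g(z)=0$, then $z$ maximizes $z'\mapsto g(z')+T(z)\cdot z'$, so $Dg(z)=-T(z)=DG(z)$. Therefore $g-G$ is constant, and letting $s\to0$ shows that $G=g$. Since $g$ solves (\ref{geq}), every inequality in (\ref{chain}) is an equality almost everywhere. This gives, in turn, $\tau=\tau_1+\tau_2$, then $\sigma_1/\tau_1=\sigma_2/\tau_2$, and then $D^2g_1/\tau_1=D^2g_2/\tau_2$. With $\kappa=\tau_1/\tau\in(0,1)$, we thus have
$$D^2(g_1-\kappa g)=0\quad\text{and}\quad\p_s(g_1-\kappa g)=0\quad\text{almost everywhere}.$$
Both $g_1$ and $g-g_1$ are concave, so $D^2g\leq D^2g_1\leq0$ in the sense of distributions. As $g$ is smooth, $g_1\in W^{2,\infty}_{loc}(\Sigma)$. It follows that $g_1=\kappa g+\ell(x)$ for an affine function $\ell$. Likewise, $f_1=\kappa f+\ell'(x)$ and $f_1+f_2=f$. Now (\ref{pos}) becomes
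$$-\kappa(g+f)\leq\ell+\ell'\leq(1-\kappa)(g+f).$$
Letting $s\to m(x)$ gives $\ell'=-\ell$. Letting $s\to0$ then gives $a_1=\kappa a+\ell$ and $b_1=\kappa b-\ell$. Hence $a_2=(1-\kappa)a-\ell$ and $b_2=(1-\kappa)b+\ell$, and the two domains are vertically similar.
\end{proof}

Since $\tau(\Omega(\kappa a,\kappa b))=\kappa\,\tau(\Omega(a,b))$, Theorem \ref{fib_thm} shows that $\tau(\Omega(a_t,b_t))$ is convex in $t$ whenever $a_t$ and $b_t$ are affine in $t$. We will also use the following consequence.

\begin{lem}
\label{riglem}
Let $\Omega=\Omega(a,b)$, and let $\Omega_+$ and $\Omega_-$ be convex domains with $\Omega_+\oplus\Omega_-=\Omega(2a,2b)$. If $\Lambda(\Omega_\pm)\geq\Lambda(\Omega)$, then $\Omega_\pm$ are vertically similar to $\Omega$.
\end{lem}

\begin{proof}
We have
$$2\tau(\Omega)\leq\tau(\Omega_+)+\tau(\Omega_-)\leq\Lambda(\Omega)^{-1/2}(|\Omega_+|+|\Omega_-|)=2\tau(\Omega).$$
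So equality holds in (\ref{fib}). Thus $\Omega_+$ and $\Omega_-$ are vertically similar to each other, and hence to $\Omega$.
\end{proof}

Finally, $\Lambda$ attains its minimum on every nonempty class of convex domains that is affinely invariant and closed under Hausdorff limits with nonempty interior. This follows from Theorem \ref{ev_thm}, John's lemma and the Blaschke selection theorem. All the classes in which we minimize below are of this kind.

\section{Proof of Theorem \ref{zon_thm}}
\label{zonsec}

A convex body $Z$ centered at the origin is a zonoid if and only if
$$h_Z(\xi)=\int_{S^{n-1}}|\theta\cdot\xi|\,d\rho(\theta)$$
for a finite even measure $\rho\geq0$, and this generating measure is unique; see \cite[Section 3.5]{Sch}. The idea of selecting a direction by averaging against $\rho$ is taken from the proof of Reisner's theorem by Gordon-Meyer-Reisner \cite{GMR}.

\begin{proof}[Proof of Theorem \ref{zon_thm}]
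Let $\Omega$ be any minimizer of $\Lambda$ among zonoids, centered at the origin, with generating measure $\rho$. We will show that $\Omega$ is a parallelotope. By affine invariance, this proves the first inequality and its equality case. For $\theta\in S^{n-1}$, let $I_\theta$ be the segment $[-\theta,\theta]$.

\medskip\noindent
{\it Step 1: If $\theta\in\supp\rho$, then $\Omega+tI_\theta$ is a minimizer for all $t\geq0$.}

For every $\theta$, we have
$$|\Omega+tI_\theta|=|\Omega|(1+tq(\theta)),\qquad q(\theta):=\frac1{|\Omega|}\int_{\p\Omega}|\theta\cdot\nn|.$$
Let $\phi_\theta(t)=\tau(\Omega+tI_\theta)/\tau(\Omega)$. Since $\Omega+tI_\theta$ is a zonoid, minimality and Lemma \ref{varlem} give
\begin{equation}
\label{squeeze}
\sqrt{1+2t\gamma(I_\theta)}\leq\phi_\theta(t)\leq1+tq(\theta)\quad\text{for all }t\geq0.
\end{equation}
Letting $t\to0$, we find $\gamma(I_\theta)\leq q(\theta)$. On the other hand, by Fubini's theorem and Lemma \ref{varlem},
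$$\int\gamma(I_\theta)\,d\rho(\theta)=\gamma(\overline\Omega)=n=\frac1{|\Omega|}\int_{\p\Omega}h_\Omega(\nn)=\int q(\theta)\,d\rho(\theta).$$
Both integrands are continuous, so $\gamma(I_\theta)=q(\theta)$ on $\supp\rho$.

Fix $\theta\in\supp\rho$. By (\ref{squeeze}), $\phi_\theta'(0+)=q(\theta)$. Take $\theta$ as the vertical direction and write $\Omega=\Omega(a,b)$. Then $\Omega+tI_\theta=\Omega(a+t,b+t)$, so $\phi_\theta$ is convex by Theorem \ref{fib_thm}. Hence $\phi_\theta(t)\geq1+tq(\theta)$. By (\ref{squeeze}), equality holds, which means that $\Lambda(\Omega+tI_\theta)=\Lambda(\Omega)$.

\medskip\noindent
{\it Step 2: $\Omega$ is a parallelotope.}

Let $\theta\in\supp\rho$. By {\it Step 1}, Lemma \ref{riglem} applies to $\Omega+I_\theta$, with $\Omega_-=\Omega$ and $\Omega_+=\Omega+2I_\theta$. It gives
$$a+2=\kappa a+\ell,\qquad b+2=\kappa b-\ell$$
for some $\kappa>0$ and some affine $\ell$. Adding, we see that $a+b$ is constant. As $a$ and $b$ are concave, they are both affine. So $\overline\Omega=rI_\theta+Z_\theta$, where $r>0$ and $Z_\theta$ lies in a linear hyperplane $\Pi_\theta$ not containing $\theta$. The set $Z_\theta$ is the projection of $\overline\Omega$ onto $\Pi_\theta$ along $\theta$. It is therefore a zonoid, with generating measure supported in $\Pi_\theta$. By the uniqueness of $\rho$,
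\begin{equation}
\label{supp}
\supp\rho\subset\{\pm\theta\}\cup\Pi_\theta.
\end{equation}
Since $\Omega$ is open, $\supp\rho$ contains a basis $\theta_1,\dots,\theta_n$ of $\R^n$. By (\ref{supp}), $\Pi_{\theta_j}$ is spanned by the vectors $\theta_i$ with $i\neq j$. These $n$ hyperplanes meet only at the origin. Using (\ref{supp}) again, we get $\supp\rho=\{\pm\theta_1,\dots,\pm\theta_n\}$. Thus $\Omega$ is a parallelotope.

\medskip\noindent
{\it Step 3: $\Lambda(Q_n)>\Lambda(\Delta_n)$.}

Let $P_k=\Delta_k\times(0,1)^{n-k}$, so that $P_1$ is a parallelotope and $P_n=\Delta_n$. Let $1\leq k<n$, and take the last coordinate as vertical. If $\beta_0,\dots,\beta_k$ are the barycentric coordinates of $\Delta_k$, then
$$P_k=\Omega(1,0)=\Omega(\beta_0,0)\oplus\cdots\oplus\Omega(\beta_k,0).$$
Each summand is an affine image of $P_{k+1}$, and the first two are not vertically similar. Theorem \ref{fib_thm} gives $\tau(P_k)<\Lambda(P_{k+1})^{-1/2}|P_k|$, that is, $\Lambda(P_k)>\Lambda(P_{k+1})$. Applying this for $k=1,\dots,n-1$ finishes the proof.
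\end{proof}

\section{Proof of Theorem \ref{sim_thm}}
\label{simsec}

The deformations in this section follow \cite{MR1, FMZ, CLXX}. The notion of an admissible speed and the count based on Euler's formula are from \cite{CLXX}.

Let $P\subset\R^n$ be a polytope with vertices $X_1,\dots,X_V$, and let $\theta\neq0$. We view $\alpha\in\R^V$ as a function on the vertices. It is {\it $\theta$-admissible} if, on the vertices of each facet not parallel to $\theta$, it agrees with an affine function. It is {\it trivial} if it agrees with one affine function on all the vertices. Let $P_t$ be the interior of the convex hull of the points $X_j+t\alpha_j\theta$.

\begin{lem}
\label{speedlem}
If $\alpha$ is $\theta$-admissible and $\Lambda(P_t)\geq\Lambda(P)$ for all small $|t|$, then $\alpha$ is trivial.
\end{lem}

\begin{proof}
We may assume that $\theta=e_n$. Write $X_j=(x_j,y_j)$, $P=\Omega(a,b)$ and $P_t=\Omega(a_t,b_t)$. Let $\Phi$ be an upper facet of $P$. There are affine functions $\ell_\Phi$ and $\beta_\Phi$ on $\R^{n-1}$ with $y_j=\ell_\Phi(x_j)$ and $\alpha_j=\beta_\Phi(x_j)$ at the vertices of $\Phi$. At all other vertices, $y_j<\ell_\Phi(x_j)$. So, for small $|t|$,
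$$y_j+t\alpha_j\leq\ell_\Phi(x_j)+t\beta_\Phi(x_j)\quad\text{for all }j,$$
with equality at the vertices of $\Phi$. Thus $a_t=\ell_\Phi+t\beta_\Phi$ on the projection of $\Phi$. The same argument applies to the lower facets. Hence $a_t$ and $b_t$ are affine in $t$, and $P_\e\oplus P_{-\e}=\Omega(2a,2b)$ for small $\e>0$.

By Lemma \ref{riglem}, $a_\e=\kappa a+\ell$ and $b_\e=\kappa b-\ell$. These piecewise affine functions extend continuously to $\overline\omega$, and every vertex of $P$ belongs to an upper or a lower facet. Therefore $y_j+\e\alpha_j=\kappa y_j+\ell(x_j)$ for all $j$, and $\alpha$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sim_thm}]
In cases (i)--(iii), it suffices to show that every minimizer of $\Lambda$ in the given class is a simplex. Each $P_t$ has at most $V$ vertices. So in cases (i) and (ii), by Lemma \ref{speedlem}, it is enough to find a nontrivial admissible $\alpha$ whenever $P$ is not a simplex.

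\medskip\noindent
{\it Step 1: Polytopes with $n+2$ or $n+3$ vertices.}

The space of affine dependencies
$$W=\Big\{d\in\R^V:\sum_jd_j=0,\ \sum_jd_jX_j=0\Big\}$$
has dimension $1$ or $2$. For a facet $\Phi$, let $W_\Phi\subset W$ consist of the dependencies supported on the vertices of $\Phi$. Then $\alpha$ is trivial if and only if $\alpha\perp W$. It is $\theta$-admissible if and only if $\alpha\perp W_\Phi$ for all $\Phi$ not parallel to $\theta$. So we need a direction $\theta$ for which these spaces $W_\Phi$ do not span $W$.

Suppose first that every $W_\Phi$ is either $\{0\}$ or $W$. Choose $d\in W$ and $i\neq j$ with $d_id_j\neq0$, and let $\theta=X_i-X_j$. A facet with $W_\Phi=W$ contains $X_i$ and $X_j$, so it is parallel to $\theta$. Hence this $\theta$ works.

Otherwise, $\dim W=2$ and $\dim W_\Phi=1$ for some facet $\Phi$. Then $\Phi$ contains all the vertices except two, say $X_1$ and $X_2$. Applying to $d\in W$ an affine function that vanishes exactly on the hyperplane of $\Phi$, we see that $d_1=0$ if and only if $d_2=0$. In that case $d\in W_\Phi$. Let $\theta=X_1-X_2$. A facet $\Phi'$ not parallel to $\theta$ misses $X_1$ or $X_2$, so $W_{\Phi'}\subset W_\Phi\neq W$. This proves (i).

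\medskip\noindent
{\it Step 2: Polytopes in $\R^3$ with $5\leq V\leq7$.}

The trivial $\alpha$ form a space of dimension $4$. A facet $\Phi$ with $V_\Phi$ vertices imposes $V_\Phi-3$ linear conditions on an admissible $\alpha$, unless it is parallel to $\theta$. Choose $\theta$ parallel to two facets with the largest numbers of vertices. If at most two facets are not triangles, then every $\alpha$ is admissible, and we are done because $V\geq5$.

Otherwise, let $F$ be the number of facets. By Euler's formula, $\sum_\Phi(V_\Phi-3)=2V-F-4$. Also $F\geq V/2+2$, because each vertex lies on at least three edges. The two chosen facets remove at least two conditions, so the admissible $\alpha$ form a space of dimension at least
$$V-(2V-F-4)+2=6+F-V\geq8-V/2>4.$$
This proves (ii).

\medskip\noindent
{\it Step 3: Convex hulls of two sets in parallel planes.}

By approximation, it suffices to treat polytopes with at most $N$ vertices, all lying in two parallel planes. Let $P$ minimize $\Lambda$ in this class. By (ii), we only have to rule out $V\geq8$. If $\theta$ is parallel to the two planes, then $P_t$ stays in the class.

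A facet contained in neither plane is a triangle, or a quadrilateral with one edge in each plane. The number of these quadrilaterals is at most the number of vertices in either plane, hence at most $V/2$. Choose $\theta$ parallel to the two planes and also to one of the quadrilaterals, if there is any. The admissible $\alpha$ then form a space of dimension at least $V-(V/2-1)$. For $V\geq8$ this exceeds $4$, which contradicts Lemma \ref{speedlem}.

\medskip\noindent
{\it Step 4: Planar domains.}

Let $\Omega$ minimize $\Lambda$ among all planar convex domains, and suppose that it is not a triangle. Then $\overline\Omega$ has four extreme points $X_1,\dots,X_4$, listed in cyclic order. Take the direction of $X_1-X_3$ as vertical and write $\Omega=\Omega(a,b)$. The extreme points $X_1$ and $X_3$ lie over an interior point of the interval $\omega$, so neither $a$ nor $b$ is affine.

Let $\psi$ be the difference between $a$ and the affine function having the same limits as $a$ at the ends of $\omega$. Then $\psi$ is concave and not identically zero. The concave function $a+b-\psi$ has nonnegative limits at both ends, so $0\leq\psi\leq a+b$. Hence $\Omega_\pm=\Omega(a\pm\psi/2,b)$ are convex domains. By Lemma \ref{riglem},
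$$a+\psi/2=\kappa a+\ell,\qquad b=\kappa b-\ell.$$
Since $b$ is not affine, the second identity forces $\kappa=1$ and $\ell=0$. Then $\psi=0$, a contradiction. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{ell_thm}}
\label{ellsec}

We differentiate along the chord movement that joins a domain to its reflection. This device was used for the polar volume in \cite{MR2}, and for a curvature equation by Saroglou \cite{Sar}.

\begin{proof}[Proof of Theorem \ref{ell_thm}]
Fix any direction as vertical, write $\Omega=\Omega(a,b)$, and let $\beta=b-a$. For $0\leq t\leq1$, let
$$\Omega_t=\Omega(a+t\beta,b-t\beta)=\{(x,y+t\beta(x)):(x,y)\in\Omega\},\qquad\phi(t)=\tau(\Omega_t).$$
These are convex domains of the same volume, and $\Omega_1=\Omega(b,a)$ is the reflection of $\Omega$. So $\phi(0)=\phi(1)$, and $\phi$ is convex by Theorem \ref{fib_thm}.

\medskip\noindent
{\it Step 1: It suffices to show that $\phi'(0+)\geq0$ for every direction.}

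In that case $\phi$ is constant. By the equality case of Theorem \ref{fib_thm}, $b=\kappa a+\ell$ and $a=\kappa b-\ell$. Hence $\kappa=1$ and $a-b$ is affine. Thus the midpoints of every family of parallel chords of $\Omega$ lie in a hyperplane. By Brunn's classical theorem (see \cite[Chapter 10]{Sch}), only ellipsoids have this property.

Under assumption (i), we have $\phi(t)\geq\phi(0)$ for small $t$, so this case is proved. We now assume (ii).

\medskip\noindent
{\it Step 2: The first variation.}

By \cite{Ls}, $u\in C^{1,1}(\overline\Omega)$. A point $X\in\p\Omega$ maximizes $\xi\cdot X-u(X)$ over $\overline\Omega$ if and only if $\xi=r\,\nn(X)$ with $r\geq|Du(X)|$. Therefore
$$Du(\Omega)=\{r\,\nn(X):X\in\p\Omega,\ 0\leq r<|Du(X)|\}.$$
Using polar coordinates and the Gauss map, we obtain for every compact convex set $L\neq\emptyset$
$$\lambda[\Omega]\int_\Omega|u|^nh_L(Du)\,dX=\int_{Du(\Omega)}h_L\,d\xi=\frac1{n+1}\int_{\p\Omega}h_L(\nn)\,\mathcal K\,|Du|^{n+1}.$$
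By (\ref{over}), $\gamma(L)$ is a fixed multiple of $\int_{\p\Omega}h_L(\nn)$. The identity $\gamma(\overline\Omega)=n$ determines the multiple, and we find
\begin{equation}
\label{crit}
\gamma(L)=\frac1{|\Omega|}\int_{\p\Omega}h_L(\nn).
\end{equation}

\medskip\noindent
{\it Step 3: $\phi'(0+)\geq0$.}

As $\Omega$ is strictly convex, $\beta$ extends continuously to $\overline\omega$. For $\vartheta\in S^{n-1}$, let $(x(\vartheta),y(\vartheta))$ be the point of $\p\Omega$ with outer normal $\vartheta$, and set $k(\vartheta)=\beta(x(\vartheta))\,\vartheta_n$. Then $k$ is continuous, and
$$h_{\Omega_t}\geq h_\Omega+tk\quad\text{on }S^{n-1},\qquad\int_{\p\Omega}k(\nn)=\int_\omega\beta-\int_\omega\beta=0.$$
Given $\e>0$, choose a smooth function $k_\e$ with $k-\e\leq k_\e\leq k$. Since $\Omega$ is smooth and uniformly convex, $k_\e+Mh_\Omega$ is the support function of a convex body $L$ when $M$ is large. Comparing support functions, we have
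$$(1+tM)^{-1}(\Omega+tL)\subset\Omega_{t/(1+tM)}\quad\text{for small }t>0.$$
By the monotonicity of $\tau$ and Lemma \ref{varlem},
$$\phi\Big(\frac t{1+tM}\Big)\geq\phi(0)\,(1+tM)^{-n}\sqrt{1+2t\gamma(L)}.$$
Letting $t\to0$ and using (\ref{crit}), we get
$$\frac{\phi'(0+)}{\phi(0)}\geq\gamma(L)-nM=\frac1{|\Omega|}\int_{\p\Omega}k_\e(\nn)\geq-\e\,\frac{\mathcal H^{n-1}(\p\Omega)}{|\Omega|}.$$
Since $\e$ is arbitrary, $\phi'(0+)\geq0$. By {\it Step 1}, $\Omega$ is an ellipsoid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGNT} B. Brandolini, N. Gavitone, C. Nitsch and C. Trombetti, Characterization of ellipsoids through an overdetermined boundary value problem of Monge-Amp\`ere type. {\it J. Math. Pures Appl.} {\bf 101} (2014), 828--841.

\bibitem{BNT} B. Brandolini, C. Nitsch and C. Trombetti, New isoperimetric estimates for solutions to Monge-Amp\`ere equations. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 1265--1275.

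\bibitem{CG} S. Campi and P. Gronchi, On volume product inequalities for convex sets. {\it Proc. Amer. Math. Soc.} {\bf 134} (2006), 2393--2402.

\bibitem{CLXX} S. Chen, Y. Li, D. Xi and Z.-F. Xu, The Mahler conjecture in three dimensions. arXiv:2605.09334.

\bibitem{FMZ} M. Fradelizi, M. Meyer and A. Zvavitch, An application of shadow systems to Mahler's conjecture. {\it Discrete Comput. Geom.} {\bf 48} (2012), 721--734.

\bibitem{GMR} Y. Gordon, M. Meyer and S. Reisner, Zonoids with minimal volume-product---a new proof. {\it Proc. Amer. Math. Soc.} {\bf 104} (1988), 273--276.

\bibitem{Gu} C. Gu, Triangles minimize the Monge-Amp\`ere eigenvalue among planar bounded convex domains of a given area. arXiv:2609.15563.

\bibitem{L1} N. Q. Le, The eigenvalue problem for the Monge-Amp\`ere operator on general bounded convex domains. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 18} (2018), 1519--1559.

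\bibitem{L2} N. Q. Le, Uniqueness for a system of Monge-Amp\`ere equations. {\it Methods Appl. Anal.} {\bf 28} (2021).

\bibitem{Ls} P.-L. Lions, Two remarks on Monge-Amp\`ere equations. {\it Ann. Mat. Pura Appl.} (4) {\bf 142} (1985), 263--275.

\bibitem{Mc} R. J. McCann, A convexity principle for interacting gases. {\it Adv. Math.} {\bf 128} (1997), 153--179.

\bibitem{MR1} M. Meyer and S. Reisner, Shadow systems and volumes of polar convex bodies. {\it Mathematika} {\bf 53} (2006), 129--148.

\bibitem{MR2} M. Meyer and S. Reisner, Ellipsoids are the only local maximizers of the volume product. arXiv:1812.11607.

\bibitem{OA} OpenAI, The symmetric Mahler conjecture and its equality cases; The Mahler conjecture for general convex bodies. Preprints, September 2026, github.com/openai/math.

\bibitem{R} S. Reisner, Zonoids with minimal volume-product. {\it Math. Z.} {\bf 192} (1986), 339--346.

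\bibitem{Sal} P. Salani, A Brunn-Minkowski inequality for the Monge-Amp\`ere eigenvalue. {\it Adv. Math.} {\bf 194} (2005), 67--86.

\bibitem{Sar} C. Saroglou, On a non-homogeneous version of a problem of Firey. arXiv:2006.04698.

\bibitem{Sch} R. Schneider, {\it Convex bodies: the Brunn-Minkowski theory}. Second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Tso} K. Tso, On a real Monge-Amp\`ere functional. {\it Invent. Math.} {\bf 101} (1990), 425--448.

\bibitem{V} C. Villani, {\it Topics in optimal transportation}. Graduate Studies in Mathematics 58, American Mathematical Society, Providence, RI, 2003.

\bibitem{Z} Y. Zhou, Uniqueness for the degenerate Monge-Amp\`ere equation on arbitrary bounded convex domains. arXiv:2608.22519.

\end{thebibliography}

\end{document}
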